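\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{A Partition Version of the Burr--Erd\H{o}s Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1991, Erd\H{o}s, Gy\'arf\'as, and Pyber proved that every
$r$-edge-coloured complete graph can be partitioned into a bounded number
of monochromatic cycles. Their theorem was later extended from cycles to
graphs of bounded degree. Corsten and Mendon\c{c}a asked whether it holds
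for $d$-degenerate graphs, the class in the Burr--Erd\H{o}s conjecture,
provided that their maximum degree grows slowly enough. We answer this
question and find the exact order of growth that can be allowed. If
$F_1,F_2,\ldots$ are $d$-degenerate graphs, where $F_m$ has $m$ vertices and
maximum degree at most $Km/\log m$, then every $r$-edge-coloured complete
graph can be partitioned into $Kr^{O(rd^4)}$ monochromatic copies of these
graphs. The order $m/\log m$ and the linear dependence on $K\ge1$ are best
possible, even for forests. The theorem extends to hypergraphs and to hosts
of bounded independence number. The proof uses no regularity lemma.
\end{abstract}

\section{Introduction}

Ramsey theory finds one large monochromatic copy of a sparse graph. A much
stronger demand is that a bounded number of disjoint monochromatic copies
should cover every vertex. Gerencs\'er and Gy\'arf\'as~\cite{GG} met this
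demand for paths in two colours, and Erd\H{o}s, Gy\'arf\'as, and
Pyber~\cite{EGP} showed that $O(r^2\log r)$ monochromatic cycles partition
any $r$-edge-coloured complete graph. Two questions have driven the subject
since: how many pieces are needed, and which graphs can serve as pieces?

On the first question, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and
Szemer\'edi~\cite{GRSS} reduced the bound to $100r\log r$ for large complete
graphs. Li and Wang~\cite{LW} recently showed that $(1-o(1))r\log\log r$
pieces may be necessary, whether the pieces are paths, cycles, or connected
$k$-regular graphs. This refuted a conjecture of Gy\'arf\'as~\cite{Gy},
which Liu and Wu~\cite{LiuWu} then showed to fail already for four colours.

This paper concerns the second question. A \emph{sequence} is a list
$\cF=(F_1,F_2,\ldots)$ in which $F_m$ has exactly $m$ vertices. Its members
need not be related to each other. A \emph{tile} is a monochromatic copy of a
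member of $\cF$. The \emph{tiling number} $\tau_r(\cF)$ is the least $t$ such
that the vertex set of every $r$-edge-coloured complete graph can be
partitioned into at most $t$ tiles, with $\tau_r(\cF)=\infty$ if there is no
such $t$.

For sequences of maximum degree at most $\Delta$, Grinshpun and
S\'ark\"ozy~\cite{GS} proved $\tau_2(\cF)\le2^{O(\Delta\log\Delta)}$ and
showed that exponential growth in $\Delta$ is unavoidable. Still with two
colours, they also treated graphs of bounded arrangeability with
$\Delta(F_m)\le\sqrt m/\log m$. For any number of colours, Bustamante,
Corsten, Frankl, Pokrovskiy, and Skokan~\cite{BCFPS} dealt with powers of
cycles. Corsten and Mendon\c{c}a~\cite{CM} then proved that all sequences of
bounded degree have finite tiling number, with a bound triply exponential in
$\Delta$. Gir\~ao and Janzer~\cite{GJ} obtained an exponential bound in the
bipartite case.

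On the Ramsey side, the natural boundary lies well beyond bounded degree or
arrangeability. A graph is \emph{$d$-degenerate} if its vertices can be
ordered so that each has at most $d$ earlier neighbours. Burr and
Erd\H{o}s~\cite{BE} conjectured that $d$-degenerate graphs have linear Ramsey
numbers, and Lee~\cite{Lee} proved this some forty years later. The partition
analogue needs a further hypothesis, because the sequence of stars has
infinite tiling number. Corsten and Mendon\c{c}a~\cite{CM} therefore raised
the following question.

\begin{problem}\label{prob:CM}
Is there a function $\omega(m)\to\infty$ such that, for all $r$ and $d$, every
sequence of $d$-degenerate graphs with $\Delta(F_m)\le\omega(m)$ satisfies
$\tau_r(\cF)<\infty$?
\end{problem}

We show that the answer is yes, and that the degrees may be almost linear.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all
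$r\ge2$, $d\ge1$, and $K\ge1$. If $\cF$ is a sequence of $d$-degenerate graphs
with $\Delta(F_m)\le Km/\log m$ for every $m\ge2$, then
$$
\tau_r(\cF)\le K\,r^{Crd^4}.
$$
\end{theorem}

The theorem applies to trees, planar graphs, graphs with an excluded minor,
and subdivisions of arbitrary graphs, whenever the maximum degree is
$O(m/\log m)$. The bound is exponential in a power of $d$, which is the form
that Grinshpun and S\'ark\"ozy~\cite{GS} conjectured for bounded degree. We
have not optimised the dependence on $r$, and for paths and cycles the bounds
quoted above are better.

The main idea is to embed a bounded number of tiles at random, and then to
show that \emph{every} vertex of a prescribed set can be substituted into
them in many places. The degree condition is used in just one concentration
estimate, and it cannot be weakened.

\begin{proposition}\label{prop:sharp}
Let $r\ge2$.
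\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $K\ge1$, there is a sequence $\cF$ of forests with
$\Delta(F_m)\le Km/\log m$ and $\tau_r(\cF)\ge rK/8$.
\item For every function $\omega\ge1$ with $\omega(m)\to\infty$, there is a
sequence $\cF$ of forests with $\Delta(F_m)\le\omega(m)m/\log m$ and
$\tau_r(\cF)=\infty$.
\end{enumerate}
\end{proposition}

Our method works equally well for $k$-uniform hypergraphs, or
\emph{$k$-graphs}. Call two vertices of a $k$-graph \emph{adjacent} if they
lie in a common edge. Neighbours, degrees, and degeneracy always refer to
this adjacency relation. Fox, Sankar, Simkin, Tidor, and Zhou~\cite{FSSTZ}
introduced this notion of degeneracy under the name skeletal degeneracy, and
extended Lee's theorem to it. We can also replace the complete host by one of
bounded \emph{independence number}, the largest size of a vertex set
containing no edge.

\begin{theorem}\label{thm:hyper}
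For all $k\ge2$ and $r,d,\alpha\ge1$, there is $C=C(k,r,d,\alpha)$ with the
following property. Let $K\ge1$, and let $\cF$ be a sequence of
$d$-degenerate $k$-graphs with $\Delta(F_m)\le Km/\log m$ for every $m\ge2$.
Then every $r$-edge-coloured $k$-graph with independence number at most
$\alpha$ can be partitioned into at most $CK$ tiles. For $k=2$, one may take
$C=(2r\alpha)^{O(rd^4)}$.
\end{theorem}

Apart from the values of the constants, this contains the partition theorems
of S\'ark\"ozy~\cite{Sar} for cycles and of Bustamante, Corsten, Frankl,
Pokrovskiy, and Skokan~\cite{BCFPS} for tight cycles. The proof builds on the
ideas of~\cite{Lee,FSSTZ} but does not quote their theorems. The linear
Ramsey bound is obtained along the way, in Lemma~\ref{lem:greedy}.

Section~\ref{sec:overview} outlines the argument. We construct the random
embedding in Section~\ref{sec:embedding} and use it to cover a prescribed set
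in Section~\ref{sec:cover}. Theorems~\ref{thm:main} and~\ref{thm:hyper} are
proved in Section~\ref{sec:partition}, and Proposition~\ref{prop:sharp} in
Section~\ref{sec:lower}. The last section lists open problems. All logarithms
are natural.

\section{Proof overview}\label{sec:overview}

We describe the three steps of the proof in the case of graphs.

\smallskip
\noindent\textbf{Step 1: A random embedding.}
Let $H$ be $d$-degenerate, and split its vertices into $d+1$ independent
types. In a host graph with many large cliques, choose one clique at random
and divide it into $d+1$ groups of \emph{roots}. Embed $H$ one vertex at a
time. A vertex of type $j$ goes to a random common neighbour of its embedded
neighbours and of all roots outside group $j$. The roots in group $j$ are
always among the candidates. Since a small set is unlikely to contain many
random vertices, candidate sets are rarely small.

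This is a form of dependent random choice; see~\cite{FS}. The idea of
controlling a random greedy embedding by a self-bounding inequality for
negative moments of the candidate sizes is due to Lee~\cite{Lee}, and was
carried over to hypergraphs in~\cite{FSSTZ}.

\smallskip
\noindent\textbf{Step 2: Covering a prescribed set.}
Let $B$ be a set of vertices, each forming many cliques with a much larger
set. We embed copies of $F_{|B|}$ in the larger set, and try to substitute the
vertices of $B$ for vertices of low degree. Each $b\in B$ fits a constant
proportion of the positions in expectation. However, the first few random
choices may be bad for $b$, and this can happen with constant probability. A
union bound over $B$ would therefore require about $\log|B|$ independent
embeddings.

Removing this logarithm is the heart of the proof. Although lower bounds may
fail with constant probability, the degree condition makes certain
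\emph{upper} bounds hold with very high probability. They say that, as far as
polynomially many tests can tell, the neighbourhoods of the positions are
distributed with bounded density. A symmetrisation argument turns these upper
bounds into a law of large numbers that is uniform over $B$. Thus a bounded
number of embeddings serves all of $B$.

\smallskip
\noindent\textbf{Step 3: Completing the partition.}
We use the absorbing scheme of~\cite{EGP}, iterated as in~\cite{BCFPS,CM}.
Montgomery's template~\cite{Mon} gives an absorber that is itself degenerate,
so Step~1 finds it. We set it aside, tile almost everything else greedily,
and reserve for Step~2 those leftover vertices that form many monochromatic
cliques with the absorbers found so far. Then we repeat on what remains.
Ramsey's theorem bounds the number of rounds.

\section{The random embedding}\label{sec:embedding}

\subsection{Construction and basic properties}

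In this section and the next, fix $k\ge2$, $d\ge1$, and $0<\delta\le1$. Put
$p=p(d)=10d(d+1)$, and let $D$ be an integer with
\begin{equation}\label{eq:D}
D\ge\max\{D_0,\,2^{5d}/\delta\},
\end{equation}
where $D_0$ is a sufficiently large absolute constant. In particular,
$\delta\ge1/D$, and both $20d^2$ and $p+5d+2$ are at most $D$. A
\emph{clique} in a $k$-graph is a vertex set all of whose $k$-subsets are
edges. We write $e-x+z$ for $(e\setminus\{x\})\cup\{z\}$, and
$\E[X;\mathcal E]$ for $\E[X\one_{\mathcal E}]$.

Let $H$ be a $d$-degenerate $k$-graph on $h\ge1$ vertices. Let $G$ be a
$k$-graph, and let $A\subseteq V(G)$ have size $N\ge D^4h$. Assume that at
least $\delta N^p$ tuples in $A^p$ list the vertices of a clique of order $p$.

Order $V(H)$ so that the set $N^-(x)$ of earlier neighbours of each vertex
$x$ has size at most $d$. Greedily choose types $\chi(x)\in[d+1]$ so that
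adjacent vertices have different types. Add a set
$Z=Z_1\cup\cdots\cup Z_{d+1}$ of $p$ new vertices, called roots, where $Z_j$
consists of $10d$ roots of type $j$. The roots precede $V(H)$ in the order.

A set $e\subseteq Z\cup V(H)$ is a \emph{face} if its vertices have distinct
types and the vertices of $e\cap V(H)$ are pairwise adjacent. Every subset of
an edge of $H$ is a face. Moreover, if $e$ is a face and $x\in e\cap V(H)$,
then
\begin{equation}\label{eq:swap}
z\notin e\quad\text{and}\quad e-x+z\text{ is a face}
\qquad\text{for every }z\in Z_{\chi(x)}.
\end{equation}

\begin{construction}\label{con:embedding}
We define a random partial map $\psi$ from $Z\cup V(H)$ to $A$. Choose
$\psi|_Z$ uniformly among the injections from $Z$ onto cliques in $A$. Then
process the vertices of $H$ in order. When $x$ is \emph{reached}, do the
following.
\begin{enumerate}
\item Let $S_x$ be the set of $v\in A$ such that $\psi(e-x)+v\in E(G)$ for
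every face $e$ of size $k$ whose last vertex is $x$. Put $q_x=|S_x|/N$.
\item Call a vertex of $A$ \emph{used} if it is the image of an earlier vertex
of $H$. Halt if $\sum_{y\in V(H),\,y\le x}q_y^{-2}>N/20$, or if more than half
of $S_x$ is used.
\item Otherwise, \emph{embed} $x$ by choosing $\psi(x)$ uniformly among the
unused vertices of $S_x$.
\end{enumerate}
\end{construction}

Every face of size $k$ on which $\psi$ is defined is mapped to an edge of
$G$. Hence, if the process never halts, then $\psi|_{V(H)}$ is an embedding
of $H$. By~\eqref{eq:swap}, the set $S_x$ depends only on the restriction of
$\psi$ to $(Z\setminus Z_{\chi(x)})\cup N^-(x)$, and
\begin{equation}\label{eq:roots}
\psi(Z_{\chi(x)})\subseteq S_x\qquad\text{whenever $x$ is reached.}
\end{equation}
In particular, $q_x>0$. Given the history before $x$ is embedded, each value
of $\psi(x)$ has probability at most $2/(q_xN)$.

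\begin{lemma}\label{lem:basic}
Construction~\ref{con:embedding} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:moment}
$\E[q_x^{-5d};\,x\text{ is reached}]\le D$ for every $x\in V(H)$.
\item\label{it:domination}
If $Y\subseteq V(H)$, $|Y|\le5d$, and $f:A^{Z\cup Y}\to[0,\infty)$, then
$$
\E\bigl[f(\psi|_{Z\cup Y});\,Y\text{ is embedded}\bigr]\le D\|f\|_2,
$$
where the norm is taken under the uniform probability measure.
\item\label{it:overflow}
Let $\mathcal S$ be a fixed family of at most $N^{p+5d+1}$ subsets of $A$,
each of size at least $\sqrt N$. With probability at least $1-1/N$, no member
of $\mathcal S$ ever has more than half of its vertices used.
\item\label{it:halt}
The process halts with probability at most $21Dh/N$. In particular, $G[A]$
contains a copy of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \ref{it:moment} and \ref{it:domination} together. Let $\Gamma$ be
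the largest of the expectations in~\ref{it:moment}, so that
$1\le\Gamma<\infty$. Let $\mathcal E$ be the event that $Y$ is embedded. For
every $a\in A^{Z\cup Y}$, we have
$$
\E\Bigl[\prod_{y\in Y}\frac{q_y}2;\ \mathcal E\text{ and }\psi|_{Z\cup Y}=a\Bigr]
\le\delta^{-1}N^{-p-|Y|}.
$$
Indeed, condition on the history just before the image of the last vertex
$y$ of $Y$ is chosen. This determines everything in the expectation except
whether $\psi(y)=a(y)$, which has probability at most $2/(q_yN)$. We may thus
remove $y$ from $Y$ and gain a factor $1/N$. When $Y$ is exhausted, we use
$\Pr(\psi|_Z=a|_Z)\le\delta^{-1}N^{-p}$.

H\"older's inequality gives
$\E[\prod_{y\in Y}q_y^{-1};\mathcal E]\le\Gamma^{|Y|/(5d)}\le\Gamma$. By the
Cauchy--Schwarz inequality and~\eqref{eq:D},
\begin{equation}\label{eq:CS}
\E[f;\mathcal E]^2
\le\E\Bigl[f^2\prod_{y\in Y}\frac{q_y}2;\mathcal E\Bigr]\,
\E\Bigl[\prod_{y\in Y}\frac2{q_y};\mathcal E\Bigr]
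\le D\,\Gamma\,\|f\|_2^2.
\end{equation}
Now let $x$ attain $\Gamma$, and take $Y=N^-(x)$. The definitions of $S_x$
and $q_x$ make sense for any map $a\in A^{Z\cup Y}$. Put $f(a)=q_x^{-5d}$ if
$a(Z_{\chi(x)})\subseteq S_x$, and $f(a)=0$ otherwise. The set $S_x$ does not
depend on the $10d$ coordinates in $Z_{\chi(x)}$, which all fall in $S_x$
with probability $q_x^{10d}$ under the uniform measure. Hence $\|f\|_2\le1$.
By~\eqref{eq:roots}, we have $\Gamma\le\E[f;\mathcal E]$, so~\eqref{eq:CS}
gives $\Gamma^2\le D\Gamma$. This proves~\ref{it:moment}, and
then~\eqref{eq:CS} proves~\ref{it:domination}.

For \ref{it:overflow}, fix $S\in\mathcal S$. Let $U$ be the final number of
used vertices in $S$, and let $\theta_y$ be the conditional probability,
given the history, that $y$ is embedded into $S$. The first halting rule
ensures that
$$
\sum_y\theta_y\le\frac{2|S|}N\sum_{y\text{ embedded}}q_y^{-1}\le\frac{|S|}{10}.
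$$
A Bernoulli variable $\xi$ of mean $\theta$ satisfies
$\E\exp(\xi)\le\exp(2\theta)$. Successive conditioning therefore gives
$\E\exp(U-2\sum_y\theta_y)\le1$, and so $\Pr(U>|S|/2)\le\exp(-|S|/4)$. Since
$p+5d+2\le D\le N^{1/4}$, we have $N^{p+5d+1}\exp(-\sqrt N/4)\le1/N$, and a
union bound applies.

For \ref{it:halt}, by \ref{it:moment} and Markov's inequality, the first
halting rule is triggered with probability at most $20Dh/N$. If only the
second rule is triggered at $x$, then $q_x^{-2}\le N$, so $|S_x|\ge\sqrt N$.
Over all $x$, there are at most $hN^{p+d}$ possible sets $S_x$.
By~\ref{it:overflow}, this case has probability at most $1/N$.
\end{proof}

\subsection{Substituting vertices into the embedding}\label{sec:substitute}

We first find the positions at which substitutions will be made.

\begin{lemma}\label{lem:slots}
Every $d$-degenerate $k$-graph on $h$ vertices has at least $h/(20d^2)$
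pairwise non-adjacent vertices, all of the same degree $s\le4d$.
\end{lemma}

\begin{proof}
The average degree is at most $2d$, so at least $h/2$ vertices have degree at
most $4d$. Classify them by degree and type. There are at most
$(4d+1)(d+1)\le10d^2$ classes, and we take the largest.
\end{proof}

Fix such a set $I\subseteq V(H)$. For $i\in I$, let $x^i_1<\cdots<x^i_s$ be
the neighbours of $i$. Put $\lambda=D^{-6/d}$, and call $x\in V(H)$
\emph{spread} if it is embedded and $q_x\ge\lambda$. Whether $x$ is spread is
decided before $\psi(x)$ is chosen.

Let $\Omega=I\times V(G)^s$. For $f:\Omega\to\mathbb R$, define the random
variable
$$
\nu(f)=\frac1{|I|}\sum_{\substack{i\in I\\x^i_1,\ldots,x^i_s\text{ spread}}}
f\bigl(i,\psi(x^i_1),\ldots,\psi(x^i_s)\bigr).
$$
For a probability measure $\mu$ on $V(G)$, let $\mu(f)$ be the mean of
$f(i,v_1,\ldots,v_s)$ when $i\in I$ is uniform and $v_1,\ldots,v_s$ have law
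$\mu$, all independently. We write $\mu_A$ for the uniform measure on $A$.

For $b\in V(G)$, define $g_b:\Omega\to\{0,1\}$ by setting
$g_b(i,v_1,\ldots,v_s)=1$ exactly when the map $i\mapsto b$,
$x^i_l\mapsto v_l$ sends every edge of $H$ containing $i$ to an edge of $G$.
Thus $b$ can take the place of at least $\nu(g_b)|I|$ vertices of $I$.
Finally, call $b$ \emph{$\beta$-rich for $\mu$} if, with probability at least
$\beta$, the vertex $b$ and $p$ independent samples from $\mu$ form a clique
of order $p+1$.

\begin{lemma}\label{lem:lower}
If $N\ge D^{31}h$ and $b\notin A$ is $\delta$-rich for $\mu_A$, then
$\E\nu(g_b)\ge D^{-27}$.
\end{lemma}

\begin{proof}
Fix $i\in I$ and write $x_l=x^i_l$. For $0\le l\le s$, let $\mathcal G_l$ be
the event that $x_1,\ldots,x_l$ are spread and that $\psi(e)+b\in E(G)$ for
every face $e\subseteq Z\cup\{x_1,\ldots,x_l\}$ of size $k-1$. Put
$\pi_l=\Pr(\mathcal G_l)$. On $\mathcal G_s$, the vertex $i$ contributes
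$1/|I|$ to $\nu(g_b)$, so it suffices to prove $\pi_s\ge D^{-27}$. Since $b$
is $\delta$-rich, we have $\pi_0\ge\delta\ge1/D$.

Let $l\ge1$ and $x=x_l$. Let $S'$ be the set of $v\in S_x$ such that
$\psi(e-x)+v+b\in E(G)$ for every face $e\subseteq Z\cup\{x_1,\ldots,x_l\}$
of size $k-1$ that contains $x$. This set depends only on the restriction of
$\psi$ to $(Z\setminus Z_{\chi(x)})\cup Y$, where
$Y=N^-(x)\cup\{x_1,\ldots,x_{l-1}\}$ has size at most $5d$. If
$\mathcal G_{l-1}$ holds and $x$ is reached, then~\eqref{eq:swap}
and~\eqref{eq:roots} give $\psi(Z_{\chi(x)})\subseteq S'$.

Under the uniform measure on $A^{Z\cup Y}$, the indicator of the event that
$Z_{\chi(x)}$ is mapped into $S'$ and $|S'|<\lambda N$ has $L^2$-norm at most
$\lambda^{5d}=D^{-30}$. Lemma~\ref{lem:basic}\ref{it:domination} gives
$$
\Pr\bigl(\mathcal G_{l-1},\ x\text{ is reached},\ |S'|<\lambda N\bigr)\le D^{-29}.
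$$
There are at most $N^{p+5d}$ possible sets $S'$, and $\lambda N\ge\sqrt N$.
By Lemma~\ref{lem:basic}\ref{it:overflow} and~\ref{it:halt}, outside an event
of probability at most $22Dh/N\le D^{-29}$, the process does not halt and
none of these sets of size at least $\lambda N$ is more than half used.

Consequently, with probability at least $\pi_{l-1}-2D^{-29}$, the event
$\mathcal G_{l-1}$ holds, $x$ is about to be embedded, $|S'|\ge\lambda N$,
and at least half of $S'$ is unused. Given such a history, $x$ is spread, and
$\psi(x)\in S'$ with probability at least $\lambda/2$. Hence
$$
\pi_l\ge\frac\lambda2\bigl(\pi_{l-1}-2D^{-29}\bigr).
$$
Since $(\lambda/4)^{4d}=2^{-8d}D^{-24}\ge D^{-26}$, induction gives
$\pi_l\ge D^{-1}(\lambda/4)^l\ge D^{-27}$ for every $l\le s$.
\end{proof}

The variable $\nu(g_b)$ need not be concentrated. We do, however, have a
one-sided estimate.

\begin{lemma}\label{lem:upper}
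Suppose that $H$ has maximum degree at most $\Delta$, where $\Delta>0$. For
every $f:\Omega\to[0,1]$ and $\gamma>0$,
$$
\Pr\Bigl(\nu(f)>D^{25}\bigl(\mu_A(f)+\gamma\bigr)\Bigr)
\le4d\exp\bigl(-2\gamma^2|I|/\Delta\bigr).
$$
\end{lemma}

\begin{proof}
For $0\le l\le s$, let $f_l(i,v_1,\ldots,v_l)$ be the average of
$f(i,v_1,\ldots,v_s)$ over $v_{l+1},\ldots,v_s\in A$, and put
$$
X_l=\frac1{|I|}\sum_{\substack{i\in I\\x^i_1,\ldots,x^i_l\text{ spread}}}
f_l\bigl(i,\psi(x^i_1),\ldots,\psi(x^i_l)\bigr).
$$
Then $X_0=\mu_A(f)$ and $X_s=\nu(f)$. Fix $l\ge1$ and write
$X_l=\sum_x\xi_x$, where $\xi_x$ collects the terms with $x^i_l=x$. The
variable $\xi_x$ is determined once $x$ has been processed, and it lies
between $0$ and $w_x=|\{i:x^i_l=x\}|/|I|$. As $\sum_xw_x=1$, we have
$\sum_xw_x^2\le\Delta/|I|$.

If $x$ is spread, then each value of $\psi(x)$ has conditional probability at
most $2/(\lambda N)$. Therefore
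$$
\sum_x\E[\xi_x\mid\text{the history before }x]\le\frac2\lambda X_{l-1}.
$$
By the Azuma--Hoeffding inequality, $X_l\le(2/\lambda)X_{l-1}+\gamma$ except
with probability at most $\exp(-2\gamma^2|I|/\Delta)$. If this holds for
every $l\in[s]$, then $X_s\le(2/\lambda)^s(X_0+\gamma)$. Finally,
$(2/\lambda)^s\le2^{4d}D^{24}\le D^{25}$.
\end{proof}

\section{Covering a prescribed set}\label{sec:cover}

We now carry out Step~2. The point of the next lemma is that the number of
copies does not depend on $m$. Testing against short averages of the
functions $\pm g_b$, as we do in the proof, is a device familiar from the
dense model theorem~\cite{RTTV}.

\begin{lemma}\label{lem:cover}
Let $F$ be a $d$-degenerate $k$-graph on $m\ge2$ vertices with
$\Delta(F)\le m/\log m$. Let $G$ be a $k$-graph, let $B\subseteq V(G)$ have
size $m$, and let $\mu$ be a probability measure on $V(G)\setminus B$ that
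gives each vertex mass at most $1/(D^{600}m)$. Suppose that every $b\in B$ is
$2\delta$-rich for $\mu$. Then $B$ can be covered by $D^{320}$
vertex-disjoint copies of $F$ in $G[B\cup\operatorname{supp}\mu]$.
\end{lemma}

\begin{proof}
Set
$$
\gamma=D^{-53},\qquad M=\gamma^{-2}=D^{106},\qquad T=D^{214}.
$$
Let $H$ be the disjoint union of $T$ copies of $F$, so that $h=Tm$. Define
$I$, $\Omega$, and the functions $g_b$ as in Section~\ref{sec:substitute}.
Note that $|I|\ge D^{213}m$. Put $\mathcal B=\{g_b,-g_b:b\in B\}$. A
\emph{test} is a function of the form $|f_1+\cdots+f_M|/M$ with
$f_1,\ldots,f_M\in\mathcal B$. Tests take values in $[0,1]$, and there are at
most $(2m)^M\le m^{2M}$ of them.

\smallskip
\noindent\textbf{Claim 1.}
There are disjoint sets $A_1,\ldots,A_M\subseteq\operatorname{supp}\mu$, each
of size at least $D^{110}h$, such that, for every $j\in[M]$, every $b\in B$
is $\delta$-rich for $\mu_{A_j}$ and every test $f$ satisfies
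$\mu_{A_j}(f)\le\mu(f)+\gamma$.

\begin{proof}
Since $s\le p$ and $\gamma\le\delta$, it is enough that, for each of at most
$m^{3M}$ given functions $\phi:V(G)^p\to[0,1]$, the means of $\phi$ under
$\mu_{A_j}^p$ and $\mu^p$ differ by at most $\gamma$.

Take $M$ lists, each of $L=2D^{110}h=2D^{324}m$ samples from $\mu$, all
independent. Consider the average of $\phi$ over the $L^p$ tuples of entries
of one list. Its expectation is within $p^2/L\le\gamma/4$ of the mean under
$\mu^p$, and changing one entry changes it by at most $p/L$. By McDiarmid's
inequality, it is within $\gamma/2$ of that mean, except with probability at
most
$$
2\exp\bigl(-\gamma^2L/(8p^2)\bigr)\le2\exp(-D^{215}m).
$$
Hence, with probability at least $3/4$, this holds for all lists and all
$\phi$.

Delete every entry whose value occurs more than once among the $ML$ entries.
The expected number of deletions is at most $(ML)^2/(D^{600}m)=2D^{-64}L$.
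With probability at least $3/4$, there are at most $D^{-60}L$ deletions, and
then each average changes by at most $pD^{-60}\le\gamma/2$. When both events
hold, the remaining entries form the required sets.
\end{proof}

Fix these sets, and run Construction~\ref{con:embedding} for $H$
independently in each $A_j$. Its assumption on cliques holds because the
vertices of $B$ are $\delta$-rich for $\mu_{A_j}$. Write $\psi_j$ and $\nu_j$
for the resulting map and functional. Let $\mathcal U$ be the event that
$$
\nu_j(f)\le D^{25}\bigl(\mu(f)+2\gamma\bigr)
\qquad\text{for every test $f$ and every $j\in[M]$.}
$$
With $\Delta=m/\log m$, we have $\gamma^2|I|/\Delta\ge DM\log m$. By Claim~1
and Lemma~\ref{lem:upper},
\begin{equation}\label{eq:U}
\Pr(\mathcal U\text{ fails})\le4dM\,m^{2M}m^{-2DM}\le\gamma.
\end{equation}

\smallskip
\noindent\textbf{Claim 2.}
Fix an outcome in $\mathcal U$, and let $\sigma\in\{-1,1\}^M$ be uniformly
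random. Then
$$
\E_\sigma\max_{b\in B}\Bigl|\sum_{j=1}^M\sigma_j\nu_j(g_b)\Bigr|\le4D^{25}\gamma M.
$$

\begin{proof}
Let $g$ lie in the convex hull of $\mathcal B$. Let $\widetilde g$ be the
average of $M$ independent random members of $\mathcal B$, each with mean
$g$. Then $|\widetilde g|$ is a test. At each point of $\Omega$, the variance
of $\widetilde g$ is at most $1/M=\gamma^2$, so
$\E|\widetilde g|\le|g|+\gamma$. Since $\nu_j$ is linear and monotone,
\begin{equation}\label{eq:hull}
\nu_j(g)=\E\nu_j(\widetilde g)\le\E\nu_j(|\widetilde g|)
\le D^{25}\bigl(\mu(|g|)+3\gamma\bigr).
\end{equation}

For each $\sigma$, choose $g^\sigma\in\mathcal B$ to maximise
$\sum_j\sigma_j\nu_j(g^\sigma)$, and put
$\widehat g_j=\E_\sigma[\sigma_jg^\sigma]$. As $\mathcal B=-\mathcal B$, each
$\widehat g_j$ lies in the convex hull of $\mathcal B$, and the left-hand
side of the claim equals $\sum_j\nu_j(\widehat g_j)$. The signs
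$\sigma_1,\ldots,\sigma_M$ are orthonormal, so Bessel's inequality gives
$\sum_j\widehat g_j^{\,2}\le1$ at each point of $\Omega$. Hence
$\sum_j|\widehat g_j|\le\sqrt M=\gamma M$ pointwise. Applying~\eqref{eq:hull}
to each $\widehat g_j$ and summing proves the claim.
\end{proof}

\smallskip
\noindent\textbf{Claim 3.}
With positive probability, none of the $M$ processes halts and
$\sum_j\nu_j(g_b)\ge D^{-27}M/2$ for every $b\in B$.

\begin{proof}
Put $\Xi=\max_{b\in B}|\sum_j(\nu_j(g_b)-\E\nu_j(g_b))|$. Let
$(\nu'_1,\ldots,\nu'_M)$ be an independent copy of $(\nu_1,\ldots,\nu_M)$.
Exchanging $\nu_j$ with $\nu'_j$ for any set of indices does not change the
joint law. Thus, by Jensen's inequality,
$$
\begin{aligned}
\E\Xi
&\le\E\max_b\Bigl|\sum_j\bigl(\nu_j(g_b)-\nu'_j(g_b)\bigr)\Bigr|\\
&=\E\max_b\Bigl|\sum_j\sigma_j\bigl(\nu_j(g_b)-\nu'_j(g_b)\bigr)\Bigr|
\le2\,\E\max_b\Bigl|\sum_j\sigma_j\nu_j(g_b)\Bigr|.
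\end{aligned}
$$
The last maximum never exceeds $M$. Claim~2 and~\eqref{eq:U} now give
$$
\E\Xi\le8D^{25}\gamma M+2\gamma M\le10D^{-28}M,
$$
so $\Pr(\Xi>D^{-27}M/2)\le20/D$. By Lemma~\ref{lem:lower}, we have
$\sum_j\E\nu_j(g_b)\ge D^{-27}M$ for every $b$. By
Lemma~\ref{lem:basic}\ref{it:halt}, the probability that some process halts
is at most $21MD^{-109}=21D^{-3}$. The claim follows.
\end{proof}

Fix an outcome as in Claim~3. It gives $M$ disjoint copies of $H$, and hence
$MT=D^{320}$ disjoint copies of $F$. Each $b\in B$ can take the place of
$\psi_j(i)$ for at least $D^{-27}M|I|/2\ge m$ pairs $(j,i)\in[M]\times I$.
Greedily assign distinct such pairs to the vertices of $B$. No edge of $H$
contains two vertices of $I$, so all these substitutions can be made at once.
The resulting copies cover $B$.
\end{proof}

\section{Completing the partition}\label{sec:partition}

Both main theorems follow from the next statement.

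\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $K\ge1$,
and let $\cF$ be a sequence of $d$-degenerate $k$-graphs with
$\Delta(F_m)\le Km/\log m$ for every $m\ge2$. Let $R\ge\max\{r,2\}$ be an
integer, and let $G$ be an $r$-edge-coloured $k$-graph in which every set of
$R$ vertices contains a monochromatic clique of order $2\cdot10^6d^2$. Then
$G$ can be partitioned into at most $KR^{Cd^2}$ tiles.
\end{theorem}

We first reduce to $K=1$. Put $J=\lceil4K\rceil$. Write each $m$ as a sum of
$J$ non-negative integers $m_i$ that differ by at most one, and let $F'_m$ be
the disjoint union of the $F_{m_i}$ with $m_i>0$. Let $m\ge2$. If
$m_i\le\sqrt m$, then $\Delta(F_{m_i})\le\sqrt m\le m/\log m$. Otherwise
$m_i\ge2$, so $m_i\le2m/J$ and
$\Delta(F_{m_i})\le4Km/(J\log m)\le m/\log m$. Thus $(F'_m)$ satisfies the
hypothesis with $K=1$, and each of its tiles splits into at most $5K$ tiles of
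$\cF$.

From now on, let $K=1$. By increasing $R$ and adjusting $C$, we may assume
that $R\ge D_0$. Set
$$
p=p(d),\qquad P=p(400d),\qquad\delta=\tfrac14R^{-2p-2},\qquad D=R^{3P}.
$$
Then $p<P<2\cdot10^6d^2$. Condition~\eqref{eq:D} holds for $(d,\delta)$, and
also with $(400d,R^{-P-2})$ in place of $(d,\delta)$.

\subsection{Greedy tilings and absorbers}

\begin{lemma}\label{lem:greedy}
Let $W\subseteq V(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:ramsey}
If $h\ge1$ and $|W|\ge D^4h$, then $W$ contains a monochromatic copy of every
$400d$-degenerate $k$-graph on $h$ vertices.
\item\label{it:greedy}
For every integer $0\le w<|W|$, there are at most
$1+2D^4\log(|W|/(w+1))$ disjoint tiles in $W$ that leave exactly $w$ of its
vertices uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:ramsey}, sample $R$ vertices of $W$ uniformly and independently.
They are distinct with probability at least $1/2$, and then some $P$ of them
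form a monochromatic clique. Hence, in some colour, a random $P$-tuple lists a
clique of order $P$ with probability at least
$1/(2r\binom RP)\ge R^{-P-2}$. Apply Lemma~\ref{lem:basic}\ref{it:halt} to
that colour.

For \ref{it:greedy}, a single vertex is a tile. So, by~\ref{it:ramsey}, any
set of $v\ge1$ vertices contains tiles of all orders up to
$\max\{1,\lfloor v/D^4\rfloor\}\ge v/(2D^4)$. Repeatedly remove a tile of the
largest such order that leaves at least $w$ vertices. Every step but the last
multiplies the number of remaining vertices by at most $1-1/(2D^4)$, and at
least $w+1$ vertices remain before the last step.
\end{proof}

We use the following template of Montgomery~\cite[Lemma~10.7]{Mon}.

\begin{lemma}\label{lem:template}
For every sufficiently large $\ell$, there is a bipartite graph of maximum
degree at most $100$ with parts $I$ and $Q\mathbin{\dot\cup}Q'$, where
$|I|=3\ell$ and $|Q|=|Q'|=2\ell$, that has a perfect matching between $I$ and
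$Q\cup Q''$ for every $Q''\subseteq Q'$ of size $\ell$.
\end{lemma}

\begin{lemma}\label{lem:absorber}
Every $W\subseteq V(G)$ with $|W|\ge D^7$ contains sets $A\subseteq Y$ with
$|A|\ge|W|/D^5$ and the following property. For every $X\subseteq A$ with
$|X|\le|A|/2$, the set $Y\setminus X$ can be partitioned into at most $3D^4$
tiles.
\end{lemma}

\begin{proof}
Put $m=\lfloor|W|/(2D^4)\rfloor$ and $\ell=\lceil|W|/D^5\rceil\ge D^2$. Since
$D\ge480d^2$, we have $3\ell\le m/(20d^2)$. By Lemma~\ref{lem:slots}, there
is a set $I$ of $3\ell$ pairwise non-adjacent vertices of $F_m$, each of
degree at most $4d$. Take a template on $I$ and a set $Q\cup Q'$ of new
vertices.

Define a $k$-graph $H$ on $(V(F_m)\setminus I)\cup Q\cup Q'$ as follows. Keep
the edges of $F_m$ that avoid $I$. For every template edge $iz$ with $i\in I$
and every edge $e$ of $F_m$ containing $i$, add the edge $e-i+z$. This creates
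no new adjacency between old vertices, and each new vertex has at most $400d$
neighbours. Placing the new vertices last shows that $H$ is
$400d$-degenerate. It has $m+\ell\le2m$ vertices, so
Lemma~\ref{lem:greedy}\ref{it:ramsey} gives a monochromatic copy of $H$ in
$W$. Let $Y$ be its vertex set, and let $A$ be the image of $Q'$.

Let $X\subseteq A$ have size at most $\ell$. By
Lemma~\ref{lem:greedy}\ref{it:greedy}, we can remove at most $2D^4$ tiles
from $A\setminus X$ so that exactly $\ell$ of its vertices remain. The
corresponding perfect matching in the template shows that what remains of $Y$
spans a monochromatic copy of $F_m$.
\end{proof}

\subsection{The iteration and the proofs of Theorems~\ref{thm:main} and~\ref{thm:hyper}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $W_1=V(G)$. For $j=1,2,\ldots$, as long as $|W_j|\ge D^7$, carry out the
following round.
\begin{enumerate}
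\item Choose $A_j\subseteq Y_j\subseteq W_j$ by Lemma~\ref{lem:absorber}. Let
$\mu_j$ be the average of the uniform measures on $A_1,\ldots,A_j$.
\item By Lemma~\ref{lem:greedy}\ref{it:greedy}, remove at most $D^5$ tiles
from $W_j\setminus Y_j$, leaving a set $U_j$ with $|U_j|\le D^{-700}|W_j|$.
\item Let $B_j$ be the set of vertices of $U_j$ that are $4\delta$-rich for
$\mu_j$ in at least one colour. Put $W_{j+1}=U_j\setminus B_j$.
\end{enumerate}

\noindent\textbf{Claim 1.}
There are fewer than $R$ rounds.

\begin{proof}
Otherwise, choose $a_j\in A_j$ uniformly and independently for $j\in[R]$.
These vertices are distinct, so they contain a monochromatic clique of order
$p+1$. Hence there are a colour and indices $j_1<\cdots<j_p<j$ such that
$a_{j_1},\ldots,a_{j_p},a_j$ form a clique in that colour with probability at
least $1/(r\binom R{p+1})\ge R^{-p-2}$. The same bound holds conditionally on
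$a_j=b$ for some $b\in A_j$. Since $\mu_{j-1}\ge R^{-1}\mu_{A_i}$ for every
$i<j$, the vertex $b$ is $R^{-2p-2}$-rich for $\mu_{j-1}$ in that colour. As
$R^{-2p-2}=4\delta$, this contradicts $b\in W_j=U_{j-1}\setminus B_{j-1}$.
\end{proof}

\noindent\textbf{Claim 2.}
The set $\bigcup_jB_j$ can be covered by at most $D^{321}$ disjoint tiles that
lie in $\bigcup_j(A_j\cup B_j)$ and use at most half of each $A_i$.

\begin{proof}
Split each $B_j$ into at most $r$ parts according to a colour in which its
vertices are rich. This gives at most $rR\le D$ parts in total. We cover them
one at a time. A part $B\subseteq B_j$ will be covered by at most $D^{320}$
tiles of order $|B|$ inside $B\cup A_1\cup\cdots\cup A_j$. For $i\le j$, we
have $|A_i|\ge|W_j|/D^5$, so these tiles use at most
$D^{320}|B|\le D^{-375}|A_i|$ vertices of $A_i$. They use none for $i>j$.
Thus the set $X$ of vertices used so far always satisfies
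$|X\cap A_i|\le D^{-374}|A_i|$ for every $i$.

Consider the next part $B\subseteq B_j$. A single vertex is a tile, so assume
that $|B|\ge2$. Let $\mu$ be $\mu_j$ conditioned on avoiding $X$. Since
$\mu_j(X)\le D^{-374}$ and $4\delta-pD^{-374}\ge2\delta$, every vertex of $B$
is $2\delta$-rich for $\mu$ in the colour of $B$. Moreover, each vertex has
$\mu$-mass at most $2D^5/|W_j|\le1/(D^{600}|B|)$. Lemma~\ref{lem:cover},
applied in this colour with $F=F_{|B|}$, gives the required tiles.
\end{proof}

After removing the tiles in Claim~2, we partition what remains of each $Y_j$
into at most $3D^4$ tiles by Lemma~\ref{lem:absorber}. The final set $W_j$
has fewer than $D^7$ vertices, which we take as single tiles. Every vertex is
now covered exactly once, and the number of tiles is at most
$$
R(D^5+3D^4)+D^{321}+D^7\le D^{322}=R^{O(d^2)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hyper}]
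Put $q=2\cdot10^6d^2$. For Theorem~\ref{thm:main}, the Erd\H{o}s--Szekeres
bound allows us to take $R=r^{rq}$ in Theorem~\ref{thm:general}.

For Theorem~\ref{thm:hyper}, give the non-edges of the host a new colour.
There is no clique of order $\alpha+1$ in that colour. By Ramsey's theorem,
the hypothesis of Theorem~\ref{thm:general} therefore holds for some
$R=R(k,r,d,\alpha)$. For $k=2$, the multinomial form of the
Erd\H{o}s--Szekeres bound allows
$$
R=\frac{(\alpha+rq)!}{\alpha!\,(q!)^r}\le(\alpha+1)^{rq}r^{rq}\le(2r\alpha)^{rq}.\qedhere
$$
\end{proof}

\section{Sharpness of the degree condition}\label{sec:lower}

We adapt to star forests the known argument that stars have infinite tiling
number; see~\cite{CM}. The same domination obstruction lies behind the
threshold $m/\log m$ for spanning trees in dense graphs~\cite{KSS}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $n$ be large, put $t=\lfloor(r\log n)/4\rfloor$, and colour the edges of
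$K_n$ uniformly and independently with $r$ colours. Fix distinct vertices
$v_1,\ldots,v_t$ and colours $c_1,\ldots,c_t$. Any other vertex $v$ avoids
colour $c_i$ on $vv_i$ for every $i$ with probability
$(1-1/r)^t\ge n^{-1/2}$, independently for different $v$. Since
$(rn)^t\exp(-(n-t)/\sqrt n)\to0$, there is a colouring in which such a vertex
exists for every choice of the $v_i$ and $c_i$. Every partition of this
colouring into monochromatic stars has more than $(r\log n)/4$ parts.

For (i) and $m\ge2$, let $F_m$ consist of $\lceil(\log m)/K\rceil$ disjoint
stars whose orders differ by at most one. Then $\Delta(F_m)\le Km/\log m$.
When $\log n\ge K$, each tile in $K_n$ consists of at most $(2\log n)/K$
stars, so at least $rK/8$ tiles are needed.

For (ii), use $\lceil(\log m)/\omega(m)\rceil$ stars instead. The maximum of
this number over $m\le n$ is $o(\log n)$, so the number of tiles needed tends
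to infinity with $n$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem~\ref{thm:main} is sharp in its dependence on the maximum degree, and
by~\cite{GS} its dependence on $d$ must be at least exponential. The exponent
$d^4$ comes from using cliques of order $\Theta(d^2)$ as roots.

\begin{problem}
For fixed $r$, can the bound in Theorem~\ref{thm:main} be improved to
$2^{O(d)}K$?
\end{problem}

For fixed $d$, our bound is far from the known lower bounds as a function of
$r$. Li and Wang~\cite{LW} showed that it must be superlinear even for $d=1$,
and proposed $r\log r$ as the correct order for paths. It is natural to ask
whether this many tiles suffice for all trees in the range of our theorem.

\begin{problem}
Does every sequence of trees with $\Delta(F_m)\le m/\log m$ satisfy
$\tau_r(\cF)=O(r\log r)$?
\end{problem}

Finally, a particular sequence may have finite tiling number although it
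contains vertices of linear degree. An example is a star together with
linearly many isolated vertices.

\begin{problem}
Characterise the sequences of $d$-degenerate graphs that have finite tiling
number. Does the answer depend on the number $r\ge2$ of colours?
\end{problem}

\end{document}
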